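# Miransky scaling for nonlocal gap equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider nonlinear gap equations whose kernel is scale invariant in the infrared. They include the Appelquist–Nash–Wijewardhana equation of QED₃, the excitonic gap equation of graphene and the Eliashberg equations of a quantum critical metal. We prove that a mass is generated if and only if the normalized coupling $\lambda$ exceeds $1$. Near the threshold the mass is $\mathcal C(\lambda)e^{-\pi/\theta}$ up to an exponentially small relative error, where $\theta$ is of order $\sqrt{\lambda-1}$ and $\mathcal C$ is analytic. For the scalar equations we determine all nonzero real solutions near the threshold: up to sign there is exactly one for each $n\ge1$, with mass asymptotic to $\mathcal C(\lambda)e^{-n\pi/\theta}$.

## 1. INTRODUCTION and SUMMARY of RESULTS

### 1.1. Physical background

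A scale invariant theory is expected to generate a mass with an essential singularity when two scaling exponents merge and become complex. This is known as Miransky scaling [Mi], and it is regarded as a general mechanism for the loss of conformality [KLSS].

A standard example is three-dimensional electrodynamics with $N$ flavours. At leading order in $1/N$, and in units of $Ne^2/8$, the fermion mass function solves

$$\Sigma(p)=\frac{4}{\pi^2Np}\int_0^\infty\frac{q\,\Sigma(q)}{q^2+\Sigma(q)^2}\,\log\frac{p+q+1}{|p-q|+1}\,dq. \tag{1.1}$$

Appelquist, Nash and Wijewardhana [ANW] predicted in 1988 that nonzero solutions exist only for $N<N_c=32/\pi^2$, and that they form a sequence with

$$\Sigma_n(0)\sim \mathcal C\exp\Big(-\frac{2\pi n}{\sqrt{N_c/N-1}}\Big),\qquad N\nearrow N_c. \tag{1.2}$$

Similar laws are predicted for graphene [GGG] and for superconductivity at a metallic quantum critical point [RTW, AC1]. For the latter, Abanov and Chubukov conjectured that the nonlinear integral equation has an infinite tower of solutions, see [AC1, AC2].

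These predictions are obtained by replacing the kernel with one that leads to a differential equation, or by linearizing. Both approximations affect the answer. For a variant of (1.1), Gusynin, Hams and Reenders [GHR] compare two analytic estimates of $\log\mathcal C$, namely $2.214$ and $3.94$, with the numerical value $1.842$.

Ordinary bifurcation theory does not apply, because the critical coupling is the edge of a continuous spectrum. The existence theorem of [Ro] concerns asymptotically perturbative kernels, and multiple solutions of quenched QED₃ are discussed in [Ra]. The closest rigorous asymptotic result that we know is due to Bérard and Gouéré [BG]. For the monotone convolution equation of a killed branching random walk, they find the essential singularity up to polynomial factors. We know of no proof of (1.2), or of its Eliashberg analogue, for the full equations. Note that (1.1) is not monotone in $\Sigma$, and that in the Eliashberg case the gap feeds back on the self-energy.

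We prove both laws. The results concern the gap equations, not the field theories from which they are derived.

### 1.2. Models and summary of results

**Model I.** Let $\lambda>0$ and $1/2\le\nu\le1$. We look for bounded real solutions of

$$\Sigma(p)=\lambda\int_0^\infty\Big(\frac qp\Big)^{\kappa}k\Big(\log\frac pq\Big)\,r(\log p,\log q)\,\frac{\Sigma(q)}{(1+\Sigma(q)^2/q^2)^{\nu}}\,\frac{dq}q .$$

The mass is $m=\Sigma(0+)$. We assume the following, for some $\kappa,\delta>0$.

- **(H1)** The function $k$ is positive and even, $\int k=1$, and $e^{\kappa|x|}k(x)$ has a finite positive limit as $|x|\to\infty$.
- **(H2)** The function $r(x,y)\in[0,1]$ is measurable, is continuous in $x\in[-\infty,\infty)$, and satisfies $1-r\le Ce^{\delta\max(x,y)}$. For some $y_0\le\infty$ and all $x\ge-\infty$, we have $r(x,y)>0$ if and only if $y<y_0$.
- **(H3)** $r(x,y)\le Ce^{-\delta y}$.

Equation (1.1) corresponds to $\nu=1$, $\kappa=1/2$, $\lambda=N_c/N$ and

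$$k(x)=\tfrac14e^{-|x|/2},\qquad r=\frac1{2\min(p,q)}\int_{|p-q|}^{p+q}\frac{dt}{1+t}\le C\max(p,q)^{-3/4}. \tag{1.3}$$

The instantaneous Coulomb gap equation of graphene corresponds to $\nu=\kappa=1/2$, $r=1_{y<0}$, and $k(x)$ proportional to $\int_0^{2\pi}(\cosh x-\cos t)^{-1/2}dt$.

**Model II.** For $0<\gamma<1$, the zero temperature Eliashberg equations of the $\gamma$-model [AC1] read, for $\omega>0$,

$$\Phi(\omega)=\frac1{2N}\int_0^\infty\Big(\frac1{|\omega-\omega'|^{\gamma}}+\frac1{(\omega+\omega')^{\gamma}}\Big)\frac{\Phi(\omega')\,d\omega'}{\sqrt{\Omega(\omega')^2+\Phi(\omega')^2}},$$

$$\Omega(\omega)=\omega+\frac12\int_0^\infty\Big(\frac1{|\omega-\omega'|^{\gamma}}-\frac1{(\omega+\omega')^{\gamma}}\Big)\frac{\Omega(\omega')\,d\omega'}{\sqrt{\Omega(\omega')^2+\Phi(\omega')^2}}.$$

A solution has $\Phi$ real and bounded and $\Omega>0$. It is called zero or positive when $\Phi$ is. Its mass is the gap $m=\lim_{\omega\to0}\omega\Phi/\Omega$. We set

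$$k_\pm(t)=\tfrac{1-\gamma}2\big(|2\sinh\tfrac t2|^{-\gamma}\pm(2\cosh\tfrac t2)^{-\gamma}\big),\qquad N_c=\int k_+=\frac{1-\gamma}2\,\frac{\Gamma(\gamma/2)^2}{\Gamma(\gamma)}\Big(1+\frac1{\cos(\pi\gamma/2)}\Big),$$

and $k=k_+/N_c$, $\kappa=\gamma/2$, $\lambda=N_c/N$.

In both models let $\hat k(\xi)=\int k(x)e^{i\xi x}dx$ and $k_2=\int x^2k$. For $\lambda$ near $1$, let $\pm\theta$ be the small roots of $\lambda\hat k(\theta)=1$, with $\theta>0$ when $\lambda>1$. Then $\theta^2=2(\lambda-1)/k_2+O((\lambda-1)^2)$ is analytic in $\lambda$.

**Theorem A.** *Consider Model I or Model II.*

*(i) For $\lambda\le1$ the only solution is zero.*

*(ii) For every $\lambda>1$ there is exactly one positive solution.*

*(iii) There are $\epsilon,c_0>0$ and a positive real analytic function $\mathcal C$ on $(1-\epsilon,1+\epsilon)$ such that, for $1<\lambda<1+\epsilon$, there is a sequence of solutions with masses*

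$$m_n=\mathcal C(\lambda)\,e^{-n\pi/\theta}\big(1+O(e^{-c_0n/\theta})\big),\qquad n=1,2,\dots,$$

*uniformly in $n$ and $\lambda$. The solution with $n=1$ is the positive one.*

*(iv) In Model I, for $1<\lambda<1+\epsilon$, every nonzero solution belongs to this sequence, up to sign.*

In particular, the mass of the positive solution obeys

$$m\sim\mathcal C(1)\exp\Big(-\pi\sqrt{\frac{k_2}{2(\lambda-1)}}\Big)\qquad\text{as }\lambda\searrow1 .$$

For (1.1) we have $2\theta=\sqrt{N_c/N-1}$, and (1.2) follows. For this equation we can also leave the critical region.

**Theorem B.** *For every $N<32/\pi^2$, equation (1.1) has solutions $\Sigma_n$, $n\ge n_0$, with*

$$\Sigma_n(0)=\mathcal C_N\exp\Big(-\frac{2\pi n}{\sqrt{N_c/N-1}}\Big)\big(1+O(e^{-c_0n})\big),$$

*where $\mathcal C_N,c_0>0$ depend on $N$. Every nonzero solution with $\sup|\Sigma|$ small enough is one of the $\pm\Sigma_n$.*

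### 1.3. Open problems

We do not prove part (iv) for Model II. It would follow from a classification of the sign-changing solutions of its scale invariant limit. We also do not count the zeros of the solutions. A further problem is to include the feedback of the mass on the boson propagator.

### 1.4. Organization of the paper

In Section 2 we write both models as one equation driven by a recurrent random walk.

In Section 3 we locate the critical coupling.

Section 4 treats a linear ultraviolet zone and a nonlinear infrared zone.

In Section 5 we match the two zones and obtain Theorem A.

In Section 6 we obtain Theorem B.

The lemmas and propositions are proved in the Appendix, Section 7.

## 2. GAP EQUATIONS and RANDOM WALK

### 2.1. Logarithmic variables

In Model I put $p=e^x$, $\sigma=\kappa+1$, $u=\Sigma/p$ and $z=1$.

In Model II put $\omega=\omega_0e^x$ with $\omega_0^\gamma=1/(1-\gamma)$. Let $\Omega_0=\omega+\omega^{1-\gamma}/(1-\gamma)$ and

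$$u=\frac\Phi{\Omega_0},\quad z=\frac\Omega{\Omega_0},\quad\sigma=1-\frac\gamma2,\quad\nu=\frac12,\quad r(x,y)=\chi(x):=\frac1{1+e^{\gamma x}}.$$

In both models $\sigma>\kappa$, (H1) and (H2) hold, and $r\to0$ as $\min(x,y)\to+\infty$. Let $P$ and $K$ be the operators with kernels $k(x-y)$ and $k(x-y)r(x,y)$, and let $g(u)=u(1+u^2)^{-\nu}$. The gap equation becomes

$$\psi=\lambda K\phi,\qquad\psi=e^{\sigma x}u,\qquad\phi=e^{\sigma x}g(u/z). \tag{2.1}$$

In Model II it is supplemented by

$$z=1-\chi\,Q(1-c),\qquad c=(1+u^2/z^2)^{-1/2},\qquad Qf(x)=\int e^{\sigma t}k_-(t)f(x+t)\,dt. \tag{2.2}$$

There we write $s=g(u/z)$, so that $s^2+c^2=1$. In both models the mass is $\lim_{x\to-\infty}e^xu/z$, in units of $\omega_0$ for Model II.

Put $\beta=2(\sigma-\kappa)$. We will use the following facts about $Q$.

- Direct integration gives $Q1=1$, and $e^{\sigma t}k_-(t)\sim\gamma(1-\gamma)e^{-\gamma t}$ as $t\to+\infty$.
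- The kernel $\mathcal Q(x,y)=e^{\sigma(x+y)}k_-(x-y)$ of $e^{2\sigma x}Q$ is positive and symmetric.
- $Qe^{-\beta x}=\rho_0e^{-\beta x}$ with $\rho_0<1$, because $k_-$ is even and $|\sigma-\beta|<\sigma$.

Let $T_L\psi=e^{\sigma L}\psi(\cdot-L)$. If $\psi$ is a solution, then $T_L\psi$ solves the same equations with $r$ and $\chi$ replaced by $r(x-L,y-L)$ and $\chi_L=\chi(\cdot-L)$. Its mass is multiplied by $e^L$. We call this *problem $(\lambda,L)$* and denote its operator by $K_L$. The scale invariant problem $(\lambda,\infty)$ has $K_\infty=P$ and $\chi_\infty=1$.

### 2.2. Linear estimates

Fix $\eta>0$ with $10\eta<\min(\kappa,\sigma-\kappa,\delta)$, small enough for Lemma 2.3 below. We use complex weighted $L^\infty$ spaces with norms

$$\|f\|_{B_a}=\sup\frac{|f|}{e^{ax}},\qquad\|f\|_{X_a}=\sup\frac{|f|}{\min(e^{\kappa x},e^{ax})},\qquad\|f\|_{W_a}=\sup\frac{|f|}{\min(e^{\sigma x},e^{ax})}.$$

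In $X_a$ we also require that $\ell(f)=\lim_{x\to-\infty}e^{-\kappa x}f(x)$ exist. We write $1_\pm$ for the indicators of the two half-lines.

**Lemma 2.1.** *Let $-2\eta\le a\le a'\le2\eta$.*

*(i) $K_L:W_a\to X_a$ is bounded uniformly in $L\le\infty$, and is compact if $L<\infty$. If $a<a'$, then $P:W_a\to X_{a'}$ is compact.*

*(ii) $\|K1_{>R}\|_{W_a\to X_a}\to0$ as $R\to\infty$.*

*(iii) $\|K_L-P\|_{W_a\to X_{a'}}\le Ce^{-(a'-a)L}$.*

**Lemma 2.2.** *Let $0\le\rho(x,y)\le1$, with $\rho$ not almost everywhere equal to $1$. If $h$ is bounded and $|h(x)|\le\int k(x-y)\rho(x,y)|h(y)|\,dy$, then $h=0$.*

**Lemma 2.3.** *Let $\eta$ be small, $a\in\{\eta,2\eta\}$, and let $\lambda$ be complex and close to $1$.*

*(i) On $e^{\pm ax}L^1$ and on $e^{\pm ax}L^\infty$, the operator $1-\lambda P$ has a bounded inverse $G_{\pm a}$, holomorphic in $\lambda$. If $F$ lies in the domain of both inverses, then*

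$$G_{-a}F-G_aF=d\,\mathcal SF,\qquad\mathcal SF(x):=\int\frac{\sin\theta(x-y)}\theta F(y)\,dy,$$

*where $d=d(\lambda)$ is holomorphic and $d(1)=2/k_2$.*

*(ii) The operators $1-\lambda1_+P1_+$ and $1-\lambda1_-P1_-$ are Fredholm on $B_a$. Their indices are $1$ and $-1$ in some order, which is the same for both values of $a$.*

**Proof:** See Appendix A.1.

Two consequences will be used repeatedly. First, if $\psi\in X_{2\eta}$ solves $\psi=\lambda P(\psi-D)$ with $|D|\le Ce^{-2\eta|x|}$, then

$$\psi=d\,\mathcal SD+O(e^{-2\eta x})\qquad(x\ge0). \tag{2.3}$$

Indeed $\psi=-G_{2\eta}\lambda PD$ and $\lambda\mathcal SPD=\mathcal SD$. For $\lambda=1$, the function $\mathcal SD$ is affine with slope $\int D$.

Second, let $F_\lambda\in e^{-\eta|x|}L^1$ be holomorphic in $\lambda$ and real for real $\lambda$, with $\int F_1\ne0$. Then

$$\mathcal SF_\lambda(x)=A\,\frac{\sin\theta(x-b)}\theta,\qquad A(1)=\int F_1, \tag{2.4}$$

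with $A$ and $b$ real analytic near $\lambda=1$. Indeed, the relation $\tan\theta b=\int F\sin\theta y\big/\!\int F\cos\theta y$ defines $b$ as an even holomorphic function of $\theta$.

## 3. The CRITICAL COUPLING

**Proposition 3.1.** *(i) The solutions of Models I and II are exactly the real solutions $\psi\in X_\eta$ of problem $(\lambda,0)$ with $z>0$. For bounded $\lambda$ they form a bounded subset of $X_{-\eta}$.*

*(ii) For $\lambda\le1$ the only solution is zero.*

*(iii) For $\lambda>1$ there is exactly one positive solution.*

**Proof:** See Appendix A.2.

This gives parts (i) and (ii) of Theorem A. By (H2), a nonzero nonnegative solution is positive and has $\ell(\psi)>0$. For uniqueness in Model II we use the symmetrization of Brezis and Oswald [BO]. A convexity approach to existence and uniqueness in Eliashberg theory is given in [Re].

## 4. The ULTRAVIOLET and INFRARED ZONES

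### 4.1. The ultraviolet zone

Far above the mass scale the equation is linear. Let $K^T$ be the transpose of $K$.

**Proposition 4.1.** *The operators $1-1_\pm P1_\pm$ have index $\pm1$ on $B_\eta$ and on $B_{2\eta}$. There is a real $f\in C_c(\mathbb R)$ such that the following hold for $\lambda$ near $1$.*

*(i) For $\psi\in B_\eta$, $\tau\in\mathbb C$ and $L<\infty$, with $f_L=e^{\eta L}f(\cdot-L)$,*

$$\|\psi\|_{B_\eta}+|\tau|\le C\,\|(1-\lambda K_L)\psi-\tau f_L\|_{B_\eta}. \tag{4.1}$$

*(ii) There is $\zeta\in e^{-\eta x}L^1$ with $\zeta=\lambda K^T\zeta$, $\int\zeta f=1$ and*

$$\int e^{-\eta x}\Big|\zeta(x)-A_{uv}\frac{\sin\theta(x-b_{uv})}\theta\Big|\,dx\le C. \tag{4.2}$$

*Here $A_{uv}\ne0$ and $b_{uv}$ are real analytic in $\lambda$.*

**Proof:** See Appendix A.3.

### 4.2. The infrared zone

**Proposition 4.2.** *Let $\psi_j$ be nonzero solutions with $\lambda_j\to1$. There are $L_j\to\infty$ such that a subsequence of $T_{L_j}\psi_j$ converges in $X_{2\eta}$ to a nonzero solution of problem $(1,\infty)$.*

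**Proof:** See Appendix A.4.

We apply this to positive solutions and fix one limit $\Psi$. It is continuous and positive, and $\ell(\Psi)>0$.

**Proposition 4.3.** *There is a ball $\mathcal U\subset X_{2\eta}$ centred at $\Psi$ with the following properties.*

*(i) For $L_0\le L\le\infty$, the relations defining $\phi$ in problem $(\lambda,L)$ are solved on $\mathcal U$ by*

$$\phi=\mathcal A_L(\psi)=1_+\psi+E_L(\psi).$$

*The maps $E_L:\mathcal U\to W_{-2\eta}$ and the masses $\mathfrak m_L:\mathcal U\to\mathbb C$ are holomorphic, uniformly bounded and real on real functions. They differ from $E_\infty$ and $\mathfrak m_\infty$ by $O(e^{-\eta L})$. Near $\Psi$, the map $\mathcal A_\infty$ commutes with $T_\mu$ for small real $\mu$. For $x\ge0$,*

$$|\mathcal A_L(\psi)-\psi|\le Ce^{-\beta x}|\psi|. \tag{4.3}$$

*(ii) Put $D_L(\psi)=\psi-\mathcal A_L(\psi)$ and $M(\psi)=\int D_\infty(\psi)$. Then $M(\Psi)>0$, and*

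$$v\mapsto\big(v-P\mathcal A_\infty'(\Psi)v,\ M'(\Psi)v\big)$$

*is an isomorphism from $X_{2\eta}$ onto $X_{2\eta}\times\mathbb C$.*

*(iii) In Model I, the nonzero real solutions of problem $(1,\infty)$ in $X_{2\eta}$ are the functions $\pm T_\mu\Psi$, $\mu\in\mathbb R$.*

**Proof:** See Appendix A.5. Part (iii) follows the uniqueness argument for travelling waves of [DK, CC].

By the implicit function theorem, for complex $(\lambda,\mu)$ near $(1,0)$, problem $(\lambda,\infty)$ has a unique solution $\Psi_{\lambda,\mu}$ near $\Psi$ with $M=e^{\sigma\mu}M(\Psi)$. It is holomorphic in $(\lambda,\mu)$. By uniqueness, $\Psi_{\lambda,\mu}=T_\mu\Psi_{\lambda,0}$ for real $\mu$. Using (2.4), we define $A_{ir}>0$ and $b_{ir}$ by

$$\mathcal SD_\infty(\Psi_{\lambda,0})(x)=A_{ir}\,\frac{\sin\theta(x-b_{ir})}\theta. \tag{4.4}$$

## 5. MATCHING

We prescribe the mass scale, allow a one-dimensional defect, and then make the defect vanish, as in Lin's method [Li]. Thus we consider

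$$\psi-\lambda K_L\mathcal A_L(\psi)=\tau f_L,\qquad M(\psi)=e^{\sigma\mu}M(\Psi). \tag{5.1}$$

For linear three-term recursions with an inverse-square potential, a threshold solution is matched to a scaling solution by Wronskians in [CDH]. Here the pairing with $\zeta$ takes the place of the Wronskian.

**Proposition 5.1.** *After shrinking $\mathcal U$, there are $\epsilon,\mu_0,L_0>0$ such that, for $1<\lambda<1+\epsilon$, $L_0\le L<\infty$ and complex $|\mu|\le\mu_0$, the system (5.1) has exactly one solution $(\psi,\tau)\in(\mathcal U\cap X_\eta)\times\mathbb C$. It is holomorphic in $\mu$ and real for real $\mu$. Uniformly in the parameters,*

$$\|\psi-\Psi_{\lambda,\mu}\|_{X_\eta}\le CLe^{-\eta L}, \tag{5.2}$$

$$e^{\eta L}\tau=A_{uv}A_{ir}\,e^{\sigma\mu}\,\frac{\sin\theta(\mu+b_{ir}-b_{uv}-L)}\theta+O(L^2e^{-\eta L}). \tag{5.3}$$

**Proof:** See Appendix A.6.

**Proof of Theorem A (iii).** Take

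$$L=L_n:=\frac{n\pi}\theta+b_{ir}-b_{uv}.$$

If $\epsilon$ is small, $L_n$ is large for all $n\ge1$. The main term of (5.3) is then $(-1)^nA_{uv}A_{ir}e^{\sigma\mu}\sin(\theta\mu)/\theta$. By Rouché's theorem, $\tau$ has exactly one zero $\mu_n$ in $|\mu|<\mu_0$. This zero is real by symmetry, and $\mu_n=O(L_n^2e^{-\eta L_n})$.

Let $\psi$ be the corresponding solution of (5.1). Then $\psi_n=T_{-L_n}\psi$ solves the gap equation, and its mass is

$$e^{-L_n}\mathfrak m_{L_n}(\psi)=e^{b_{uv}-b_{ir}}\,\mathfrak m_\infty(\Psi_{\lambda,0})\,e^{-n\pi/\theta}\big(1+O(L_n^2e^{-\eta L_n})\big).$$

This is the announced formula, with

$$\mathcal C(\lambda)=e^{b_{uv}-b_{ir}}\,\mathfrak m_\infty(\Psi_{\lambda,0}),$$

multiplied by $\omega_0$ in Model II. The next lemma completes the proof. $\Box$

**Lemma 5.2.** *For $\lambda-1$ small, the solution $\psi_1$ is positive.*

**Proof:** See Appendix A.7.

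**Proof of Theorem A (iv).** Otherwise there are $\lambda_j\searrow1$ and nonzero solutions $\tilde\psi_j$ different from all the $\pm\psi_n$. By Propositions 4.2 and 4.3(iii), after extracting a subsequence, changing sign and adding a constant to $L_j$, we have $T_{L_j}\tilde\psi_j\to\Psi$ in $X_{2\eta}$.

So $T_{L_j}\tilde\psi_j$ solves (5.1) with $\tau=0$ and a real $\mu$ tending to $0$. Since $|\sin t|\ge\frac2\pi\operatorname{dist}(t,\pi\mathbb Z)$, formula (5.3) gives integers $n_j$ with $L_j-L_{n_j}\to0$. As $L_j\to\infty$, we have $n_j\ge1$.

Hence $T_{L_{n_j}}\tilde\psi_j\to\Psi$ as well. The uniqueness in Proposition 5.1 and the uniqueness of the zero $\mu_{n_j}$ give $\tilde\psi_j=\psi_{n_j}$, a contradiction. $\Box$

## 6. QED₃ at FIXED FLAVOUR NUMBER

We now take the kernel (1.3) and fix any $\lambda>1$. Then

$$1-\lambda\hat k(\xi)=\frac{4(\xi^2-\theta^2)}{1+4\xi^2},\qquad\theta=\tfrac12\sqrt{\lambda-1}.$$

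So Lemma 2.3 holds at this $\lambda$, with the same proof and $d=\lambda/4$. The arguments based on recurrence are replaced by the following statement.

**Proposition 6.1.** *(i) The operator $1-\lambda K$ is injective on $B_\eta$.*

*(ii) In $X_{2\eta}$, problem $(\lambda,\infty)$ has exactly one real solution $\Psi$ with $\ell(\Psi)=1$, and no nonzero real solution with $\ell=0$. At $+\infty$, $\Psi$ is asymptotic to a nonzero sinusoid. The linearization at $\Psi$ has no nonzero solution with $\ell=0$.*

**Proof:** See Appendix A.8.

**Proof of Theorem B.** We check the results of Section 4 with the base point $\lambda$ in place of $1$.

Given injectivity, Appendix A.3 yields Proposition 4.1 except for $A_{uv}\ne0$. Suppose $A_{uv}=0$. Then $\zeta\in e^{\eta x}L^1$. Since $K$ is symmetric and $k\le e^{-|x|/2}$, we get $\zeta=\lambda K\zeta\in B_\eta$, which contradicts injectivity.

Appendix A.4 applies to any sequence of nonzero solutions with $\sup|\Sigma_j|\to0$, because this is exactly the condition $L_j\to\infty$.

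Proposition 4.3 holds with the normalization $M=\ell^{3/2}$, which still satisfies $M(T_\mu\psi)=e^{\sigma\mu}M(\psi)$. Part (i) and the index computation in Appendix A.5 are unchanged. Injectivity and part (iii) follow from Proposition 6.1(ii). So does $A_{ir}\ne0$, by (2.3).

Appendix A.6 uses nothing else, and it gives Proposition 5.1 at this $\lambda$, with $\mu_0<\pi/\theta$. The two proofs in Section 5 now give the solutions $\psi_n$ for all large $n$, their masses, and the absence of other small solutions. $\Box$

## 7. APPENDIX: PROOFS

### A.1. PROOF of LEMMAS 2.1, 2.2 and 2.3

**Lemma 2.1.** Let $w=\min(e^{\sigma y},e^{ay})$. The map

$$x\mapsto e^{-\kappa x}k(x-\cdot)\,r(x-L,\cdot-L)\,w$$

is continuous from $[-\infty,\infty)$ to $L^1$. At finite $x$ this follows from (H2) and the continuity of translations. As $x\to-\infty$, the region $y<x+R$ contributes $O(e^{(\sigma-\kappa)x})$. On the rest, for $R$ large, (H1) allows dominated convergence.

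Also $K_Lw\le Pw\le Ce^{ax}$, and $K_Lw=o(e^{ax})$ at $+\infty$ if $L<\infty$. Part (i) follows by the Arzelà–Ascoli theorem.

For (ii), $r$ is uniformly small when $x\ge R/2$ and $y>R$. When $x\le R/2$ we have $K1_{>R}w\le Ce^{\kappa x-(\kappa-a)R}$.

For (iii), put $\alpha=a'-a\le\delta$ and use $1-r(x-L,y-L)\le Ce^{-\alpha L}(e^{\alpha x}+e^{\alpha y})$. $\Box$

**Lemma 2.2.** The function $H=P|h|$ is bounded and continuous, and $|h|\le H\le PH$. Along the random walk with step density $k$, it is a bounded submartingale, so it converges almost surely. A centred walk with a density visits every interval infinitely often [CF]. Hence $H$ is constant.

Then $P(H-|h|)=0$, so $|h|=H$ almost everywhere. The hypothesis on $\rho$ forces $H=0$. $\Box$

**Lemma 2.3.** We use two classical results, see [Kr]. Let $j\in L^1$ be such that $1-\hat j$ has no real zero.

- By Wiener's lemma, the inverse of $1-j\,*$ is the identity plus convolution with an $L^1$ function.
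- By Krein's theorem, the compressions of $1-j\,*$ to $L^\infty$ of the two half-lines are Fredholm. Their indices are the winding number of $1-\hat j$ and its opposite.

The only real zero of $1-\hat k$ is a double zero at $0$, and $\hat k\to0$ at infinity uniformly in $|\operatorname{Im}\xi|\le\kappa/2$. So for small $\eta$, and then $\lambda$ near $1$, the only zeros of $1-\lambda\hat k$ in $|\operatorname{Im}\xi|\le2\eta$ are $\pm\theta$, with $|\theta|<\eta/2$. Wiener's lemma, after conjugation by $e^{\pm ax}$, gives $G_{\pm a}$.

With $d=-2\theta/(\lambda\hat k'(\theta))$, the function

$$\frac1{1-\lambda\hat k(\xi)}-\frac d{\xi^2-\theta^2}$$

is bounded and holomorphic in the strip. By Cauchy's theorem it defines the same convolution on the two lines $\operatorname{Im}\xi=\pm a$. On these lines $(\xi^2-\theta^2)^{-1}$ defines the two one-sided inverses of $-\partial_x^2-\theta^2$, whose difference is $\mathcal S$. This proves (i).

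The winding numbers of $1-\lambda\hat k$ on the two lines are opposite, because $\hat k$ is even. They differ by $2$, by the argument principle. This proves (ii). $\Box$

### A.2. PROOF of PROPOSITION 3.1

**Part (i).** In Model II we have $1-\chi\le z\le1$. So in both models $|\phi|\le e^{\sigma x}$ everywhere, and $|\phi|\le2|\psi|$ for $x\ge0$.

In Model II, $\psi=\chi e^{\kappa x}\Phi/\omega_0$ is bounded. In Model I, by (H3), a bound $|\psi|\le Ce^{ax}$ on $x\ge0$ with $a\le\kappa$ implies the same bound with exponent $\max(a-\delta,0)$. Starting from $a=\kappa$, we find that $\psi$ is bounded. In both cases $\psi\in X_0$ by Lemma 2.1.

Conversely, a solution in $X_\eta$ gives a bounded $\Sigma=e^{-\kappa x}\psi$, or a bounded $\Phi=\omega_0\lambda e^{-\kappa x}P\phi$.

Choose $R>0$ such that $2\lambda K1_{>R}$ has norm at most $1/2$ on $X_{\eta}$ and on $X_{-\eta}$. Iterating

$$|\psi|\le\lambda K(1_{\le R}\,e^{\sigma y})+2\lambda K(1_{>R}|\psi|) \tag{7.1}$$

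gives the uniform bound in $X_{-\eta}$.

**Part (ii).** In Model I, $|\phi|\le|\psi|$ and Lemma 2.2 applies. In Model II, (2.1) and (2.2) give

$$\lambda P\phi=V\phi,\qquad V=\frac{e^{\gamma x}+Qc}c=\frac{\sqrt{z^2+u^2}}\chi. \tag{7.2}$$

The quantity $s^2/c$ is a decreasing function of $c$. Symmetrizing in $x$ and $y$ therefore gives

$$\int\frac{Qc}c\,\phi^2=\iint\mathcal Q(x,y)\frac{s(x)^2}{c(x)}c(y)\ge\iint\mathcal Q(x,y)s(x)^2=\int\phi^2.$$

So $\lambda\langle\phi,P\phi\rangle>\|\phi\|_2^2$ unless $\phi=0$. Since $P$ has norm $1$ on $L^2$, this requires $\lambda>1$.

**Part (iii), existence.** On a compact interval $I$, the operator $1_IP1_I$ has a continuous positive eigenfunction $h$, by the Krein–Rutman theorem. By the Schur test its eigenvalue is at least $\langle1_I,P1_I\rangle/|I|$, which tends to $1$ as $|I|\to\infty$. Take $I$ long and then far to the left, and extend $h$ by zero. Then $\lambda Kh\ge\lambda_1h$ for some $\lambda_1>1$.

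Consider the set of $\psi\in X_{-\eta}$ with $\psi\ge\epsilon_1h$ and $\|\psi\|_{X_{-\eta}}\le C_1$. In Model II, add a continuous function $z$ with $1-\chi\le z\le1$, in the topology of locally uniform convergence. Apply the right-hand sides of (2.1) and (2.2).

For $C_1$ large the upper bound is preserved, as in (7.1). On $I$ we have $\epsilon_1he^{-\sigma x}\le u/z\le C$, with $C$ independent of $\epsilon_1$. For small $\epsilon_1$ this gives $\phi\ge\epsilon_1h/\lambda_1$, so the lower bound is preserved too. The map is continuous and compact, by Lemma 2.1 and the equicontinuity of the functions $Qc$. The Schauder–Tychonoff theorem gives a positive solution.

**Uniqueness in Model I.** For $u>0$ we have $|ug'(u)/g(u)|<1$. Hence $|\log(g(u_1)/g(u_2))|<|\log(u_1/u_2)|$ for distinct positive $u_1,u_2$. Applying $\sinh(\cdot/2)$, we get

$$|g(u_1)-g(u_2)|<\rho\,|u_1-u_2|,\qquad\rho=\sqrt{\frac{g(u_1)g(u_2)}{u_1u_2}}\le1. \tag{7.3}$$

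Let $\psi^{(1)},\psi^{(2)}$ be positive solutions, and put $h=|\psi^{(1)}-\psi^{(2)}|$ and $H=(\psi^{(1)}\psi^{(2)})^{1/2}$. Then $h\le\lambda K(\rho h)$, and $\lambda K(\rho H)\le H$ by the Cauchy–Schwarz inequality.

Let $t$ be the maximum of $h/H$ on $[-\infty,R]$, with $R$ as in (7.1). We have $(h-tH)_+\le\lambda K1_{>R}(h-tH)_+$, so $h\le tH$ everywhere. If $t>0$, then (7.3) gives $|\phi^{(1)}-\phi^{(2)}|<t\rho H$ everywhere. By (H2), $h/H<t$ on $[-\infty,R]$, a contradiction. So $t=0$.

**Uniqueness in Model II.** Let $\mathcal J$ have a nonnegative symmetric kernel, and let $f_1,f_2>0$. Provided the double integrals converge absolutely,

$$\int\Big(\frac{\mathcal Jf_1}{f_1}-\frac{\mathcal Jf_2}{f_2}\Big)(f_1^2-f_2^2)\le0. \tag{7.4}$$

Indeed, with $t=f_1/f_2$, the symmetrized integrand is a nonnegative multiple of $(t(y)-t(x))\big((t-1/t)(x)-(t-1/t)(y)\big)$.

For two positive solutions, (7.2) gives $V_i\le C(e^{\gamma x}+e^{-(\sigma-\kappa)x})$. Also $\phi_i\le C\min(e^{\sigma x},e^{-\gamma x})$, because $\psi=\lambda\chi P\phi$. So all the integrals $\int V_i\phi_j^2$ are finite.

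By (7.4) with $\mathcal J=P$, we have $\int(V_1-V_2)(\phi_1^2-\phi_2^2)\le0$. On the other hand $\phi_1^2-\phi_2^2=e^{2\sigma x}(c_2^2-c_1^2)$. By (7.4) with the kernel $\mathcal Q$, the same integral is at least

$$\int e^{(\gamma+2\sigma)x}\Big(\frac1{c_1}-\frac1{c_2}\Big)(c_2^2-c_1^2).$$

Hence $c_1=c_2$, and the solutions coincide. $\Box$

### A.3. PROOF of PROPOSITION 4.1

We first show that

$$h\in B_\eta+\mathbb C,\quad h=Kh\quad\Longrightarrow\quad h=0. \tag{7.5}$$

For $R$ large, $K1_{>R}$ is a contraction on $B_0$ and on $B_\eta$. Since $K1_{\le R}h$ is bounded, iteration shows that $h$ is bounded. Lemma 2.2 gives $h=0$.

Conjugate $K-1_-P1_-$ by $e^{\eta x}$. The rows of the resulting kernel are piecewise continuous in $x$ with values in $L^1$, and they tend to $0$ as $x\to\pm\infty$. So $K-1_-P1_-$ is compact on $B_\eta$. Thus $1-K$ has index $\pm1$. Being injective, it has index $-1$. This fixes the order in Lemma 2.3(ii).

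The space $B_\eta$ is the dual of $e^{-\eta x}L^1$. On the latter space $1-K^T$ is therefore onto. Its kernel is spanned by one real function $\zeta_1$, whose annihilator is the range of $1-K$. Choose $f$ with $\int\zeta_1f=1$.

Then $(\psi,\tau)\mapsto(1-\lambda K)\psi-\tau f$ is an isomorphism for $\lambda$ near $1$. This gives (4.1) for $L=0$, and for every $L$ by translation. Likewise, the equations $\zeta=\lambda K^T\zeta$, $\int\zeta f=1$ have a unique solution, holomorphic in $\lambda$.

Let $F=(1-\lambda P)\zeta=\lambda(K^T-P)\zeta$. Since $1-r\le Ce^{2\eta\max(x,y)}$, we have $F\in e^{-\eta|x|}L^1$. By Lemma 2.3,

$$\zeta=G_{-\eta}F=d\,\mathcal SF+G_\eta F.$$

Now (4.2) follows from (2.4), once we know that $\int F\ne0$ at $\lambda=1$.

At $\lambda=1$ we have $\int F=-\int\zeta_1(1-K1)$, and $1-K1\in B_\eta$. If the integral vanished, we would have $1-K1=(1-K)h$ for some $h\in B_\eta$. By (7.5), $h=1$. But $1\notin B_\eta$. $\Box$

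### A.4. PROOF of PROPOSITION 4.2

By Proposition 3.1(i) and the compactness of $K$, the sequence $\psi_j$ is precompact in $X_{-\eta}$. The $z_j$ are equicontinuous. Every limit is a solution with $\lambda=1$, so $\psi_j\to0$. Define $L_j\to\infty$ by

$$\sup e^{-\kappa x}|T_{L_j}\psi_j|=1.$$

We work with the rescaled solutions and drop the index. They satisfy $u^2\le e^{-\beta x}$.

In Model II put $v=1-c$. Since $z\le1$, we have $c\ge z/\sqrt{1+u^2}\ge z-u^2$. Since $z\ge1-Qv$, it follows that $v\le Qv+e^{-\beta x}$. The function $v$ is bounded and tends to $0$ at $+\infty$, and $Q^n1_{<R}\le\rho_0^ne^{-\beta(x-R)}$. So $Q^nv\to0$. Iterating, we get, uniformly in $j$,

$$1-c\le Ce^{-\beta x},\qquad1-z\le Ce^{-\beta x},\qquad z\ge Qc\ge C^{-1}\min(e^{\gamma x},1). \tag{7.6}$$

Thus in both models $|\psi-\phi|\le Ce^{-\beta x}|\psi|$ for $x\ge0$. Also $|\psi-\phi|\le e^{\kappa x}+e^{\sigma x}$ everywhere. Since $(1-\lambda K_L)\psi=-\lambda K_L(\psi-\phi)$, the estimate (4.1) gives

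$$\|\psi\|_{B_\eta}\le C\|\psi-\phi\|_{B_\eta}\le C_R+Ce^{-\beta R}\|\psi\|_{B_\eta}.$$

Taking $R$ large, we see that $\phi$ is bounded in $W_\eta$, uniformly in $j$. By Lemma 2.1, the functions $\psi=\lambda P\phi+o(1)$ form a precompact sequence in $X_{2\eta}$. Along a subsequence $z$ also converges locally uniformly. The limit solves problem $(1,\infty)$ and satisfies $\sup e^{-\kappa x}|\psi|=1$. In Model II it also satisfies (7.6). $\Box$

### A.5. PROOF of PROPOSITION 4.3

**Part (i), Model I.** The function $g$ is holomorphic and bounded in the strip $|\operatorname{Im}u|<1/2$ and in the sector $|\arg u|<\pi/4$. Since $\ell(\Psi)>0$, for $\psi$ in a small ball the value $u(x)$ lies in the sector for $x\le-x_0$ and in the strip for $x\ge-x_0$, with $x_0$ a large constant.

So $|\phi|\le Ce^{\sigma x}$ for $x<0$, and $|\phi-\psi|\le C|u|^2|\psi|$ for $x>0$. All the claims follow, with $\mathfrak m_L=\ell$ and with $E_L$ independent of $L$.

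**Part (i), Model II.** Let $z_*,c_*,s_*$ correspond to $\Psi$, so that $z_*=Qc_*$. For $x\le0$ we have $c_*\le z_*/u\le Ce^{(1-\gamma)x}z_*$. Moreover $Q\min(1,e^{ax})\le Ce^{\min(a,\gamma)x}$ for $0\le a\ne\gamma$. Starting from $z_*\le1$, finitely many iterations give $z_*\le Ce^{\gamma x}$ and $c_*\le Ce^x$. With (7.6), both $z_*$ and $Q(c_*^3)$ are therefore comparable to $\min(e^{\gamma x},1)$.

Let $\mathcal Z$ be the space with norm $\sup|z|/z_*$, and let $(\psi,z)$ be close to $(\Psi,z_*)$. Then $u/z$ is a small relative perturbation of a positive function for $x\le x_0$, and $|u/z|\le1/2$ for $x\ge x_0$. So $c$ and $s$ are holomorphic in $(\psi,z)$, with

$$|c|\le Cc_*,\qquad|s|\le C,\qquad|1-c|\le C\min(1,e^{-\beta x}).$$

Write (2.2) as

$$z=Qc+(1-\chi_L)\,Q(1-c).$$

The last term is $O(e^{-2\eta L})$ in $\mathcal Z$. Since $\partial c/\partial z=s^2c/z$, the derivative of $z\mapsto Qc$ at the base point has norm

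$$\sup\frac{Q(s_*^2c_*)}{Qc_*}=1-\inf\frac{Q(c_*^3)}{z_*}<1.$$

The contraction principle gives a locally unique solution $z_L(\psi)$, holomorphic in $\psi$ and positive for real $\psi$, with $\|z_L-z_\infty\|_{\mathcal Z}\le Ce^{-2\eta L}$. The equation also gives $|1-z_L|\le Ce^{-\beta x}$. The geometric mean of these two bounds yields $|z_L-z_\infty|\le Ce^{-\eta L-\beta x/2}$ for $x\ge0$.

Now $E_L=e^{\sigma x}s$ for $x<0$, and $E_L=\psi\,(c/z_L-1)$ for $x>0$. The bounds on $E_L$ and (4.3) follow.

Since $|c|\le Ce^x$, the limit of $e^{-\gamma x}z_L$ at $-\infty$ exists, and it is bounded away from $0$. The mass $\mathfrak m_L$ is $\ell(\psi)$ divided by this limit, so it has the stated properties.

Finally, small translations move $\Psi$ and $z_*$ little in $X_{2\eta}$ and $\mathcal Z$. Commutation with $T_\mu$ follows from the local uniqueness of $z_\infty$.

**Part (ii), the index.** Write $\mathcal A'=\mathcal A'_\infty(\Psi)$. By Lemma 2.1, the operator $PE_\infty'(\Psi)$ is compact on $X_{2\eta}$. With respect to the two half-lines, $1-P1_+$ is triangular, with diagonal blocks $1$ and $1-1_+P1_+$. So $1-P\mathcal A'$ has index $1$, and the map in (ii) has index $0$.

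It remains to prove $M(\Psi)>0$ and injectivity. By (2.3), for $x\ge0$,

$$\Psi=d\,M(\Psi)\,x+\text{const}+O(e^{-2\eta x}).$$

In particular $M(\Psi)\ge0$. Likewise, an element $v$ of the kernel satisfies $v=\text{const}+O(e^{-2\eta x})$.

**Parts (ii) and (iii), Model I.** We have $|g'(u)|<1$ for $u\ne0$. Since $v$ is bounded, Lemma 2.2 gives $v=0$.

Every real solution in $X_{2\eta}$ satisfies $|\psi-\phi|\le Ce^{-2\eta|x|}$, so $M=\int(\psi-\phi)$ is defined for it. By (2.3), two such solutions with the same $M$ have a bounded difference. They coincide by Lemma 2.2. In particular $M\ne0$ for a nonzero solution. Since $M(\pm T_\mu\Psi)=\pm e^{\sigma\mu}M(\Psi)$, part (iii) follows.

**Part (ii), Model II.** We drop the stars. The equation reads $P\phi/\phi=Qc/c$.

Suppose $M(\Psi)=0$. Then $\phi$ converges exponentially fast at both ends of the line. Multiply $P\phi-\phi=\phi\,(Qc-c)/c$ by $\phi$ and integrate. The double integrals converge absolutely, and we obtain

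$$-\tfrac12\iint k(x-y)(\phi(x)-\phi(y))^2=\iint\mathcal Q(x,y)\frac{s(x)^2}{c(x)}\big(c(y)-c(x)\big).$$

The right side is nonnegative, as in A.2. So $\phi$ is constant, hence zero, a contradiction. Thus $M(\Psi)>0$ and $\phi$ grows linearly.

Let $v$ be a real element of the kernel, and let a dot denote the derivative in the direction $v$. Put $t=\dot\phi/\phi$ and $\rho=\dot c/c$. Then

$$t=c^2\Big(\frac v\Psi-\frac{\dot z}z\Big),\qquad\rho=-s^2\Big(\frac v\Psi-\frac{\dot z}z\Big).$$

So $t$ is bounded and $|\rho|\le C\min(1,(1+x^2)e^{-2\sigma x})$. Moreover $t\to0$ at $+\infty$, because $\dot\phi$ is bounded.

Differentiate the identity $\psi/\phi=Qc/c$, use $v=P\dot\phi$, and multiply by $\phi^2t=-e^{2\sigma x}c^2\rho$. This gives

$$t(x)\!\int\! k(x-y)\phi(x)\phi(y)\big(t(y)-t(x)\big)dy=-\rho(x)\!\int\!\mathcal Q(x,y)c(x)c(y)\big(\rho(y)-\rho(x)\big)dy.$$

Integrate over $x\le R$ and let $R\to\infty$. The right side converges absolutely to

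$$\tfrac12\iint\mathcal Q(x,y)\,c(x)c(y)(\rho(x)-\rho(y))^2\ge0.$$

The left side equals

$$-\tfrac12\iint_{x,y\le R}k(x-y)\phi(x)\phi(y)(t(x)-t(y))^2+\iint_{x\le R<y}k(x-y)\,t(x)\big(\phi(x)\dot\phi(y)-\phi(y)\dot\phi(x)\big).$$

By the asymptotics of $\phi$ and $\dot\phi$, the last bracket is $O(1+|x-y|)$. Since $t\to0$, the second integral tends to $0$. So $t$ is constant, hence $t=0$, and $v=P\dot\phi=0$. $\Box$

### A.6. PROOF of PROPOSITION 5.1

**The linear problem.** On $X_\eta\times\mathbb C$ define

$$\mathcal L(v,\tau)=\big(v-\lambda K_L\mathcal A'v-\tau f_L,\ M'(\Psi)v\big),$$

and suppose $\mathcal L(v,\tau)=(w,t)$. We have $\|v-\mathcal A'v\|_{B_\eta}\le C\|v\|_{X_{2\eta}}$ and $\|v\|_{X_\eta}\le\|v\|_{B_\eta}+\|v\|_{X_{2\eta}}$. So the ultraviolet estimate (4.1) gives

$$\|v\|_{X_\eta}+|\tau|\le C\big(\|w\|_{X_\eta}+\|v\|_{X_{2\eta}}\big).$$

The isomorphism of Proposition 4.3(ii) persists when $P$ is replaced by $\lambda P$. Together with Lemma 2.1(iii) and $\|f_L\|_{X_{2\eta}}\le Ce^{-\eta L}$, it gives the infrared estimate

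$$\|v\|_{X_{2\eta}}\le C\big(\|w\|_{X_\eta}+|t|\big)+Ce^{-\eta L}\big(\|v\|_{X_\eta}+|\tau|\big).$$

For large $L$ these combine to $\|v\|_{X_\eta}+|\tau|\le C(\|w\|_{X_\eta}+|t|)$. Since $\mathcal L$ is the identity plus a compact operator, it is invertible, uniformly in $L$ and $\lambda$.

**The nonlinear problem.** Write (5.1) as $\mathcal F(\psi,\tau)=0$. By Proposition 4.3(i) and Cauchy's estimates, in the operator norm of $X_\eta\times\mathbb C$,

$$\|\mathcal F'(\psi,\tau)-\mathcal L\|\le C\big(\|\psi-\Psi\|_{X_{2\eta}}+e^{-\eta L}\big).$$

Shrink $\mathcal U$ and increase $L_0$ so that $\mathrm{Id}-\mathcal L^{-1}\mathcal F$ is $\frac12$-Lipschitz on the convex set $(\mathcal U\cap X_\eta)\times\mathbb C$. This gives uniqueness. Then choose $\epsilon$ and $\mu_0$ so that $\Psi_{\lambda,\mu}$ stays in the ball of half the radius.

Since $\theta$ is real, (2.3) gives $|\Psi_{\lambda,\mu}|\le C(1+x)$ for $x\ge0$. Hence $\|\mathcal A_\infty(\Psi_{\lambda,\mu})\|_{W_{1/L}}\le CL$. Lemma 2.1(iii) with $a=1/L$ and $a'=\eta$, and the bound on $E_L-E_\infty$, give

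$$\|\mathcal F(\Psi_{\lambda,\mu},0)\|\le CLe^{-\eta L}.$$

The contraction principle yields the solution and (5.2). It is holomorphic in $\mu$ by the implicit function theorem, and real for real $\mu$ by uniqueness.

**The defect.** The first equation of (5.1) reads $(1-\lambda K_L)\psi+\lambda K_LD_L(\psi)=\tau f_L$. Pairing it with $\zeta(\cdot-L)$ gives the exact identity

$$e^{\eta L}\tau=\int\zeta(x-L)\,D_L(\psi)(x)\,dx.$$

Since $|D_L(\psi)|\le Ce^{-2\eta|x|}$, we may replace $\zeta$ by the sine in (4.2), with an error $O(e^{-\eta L})$. The translated sine term is $O(L+|x|)$. By (5.2), we may then replace $D_L(\psi)$ by $D_\infty(\Psi_{\lambda,\mu})$, with an error $O(L^2e^{-\eta L})$.

For real $\mu$ we have $D_\infty(\Psi_{\lambda,\mu})=T_\mu D_\infty(\Psi_{\lambda,0})$. By (4.4), the remaining integral is the main term of (5.3). This equality extends to complex $\mu$ by holomorphy. $\Box$

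### A.7. PROOF of LEMMA 5.2

Let $L=L_1$ and $\psi=T_L\psi_1$. Note that $\lambda-1=O(L^{-2})$. The functions $\Psi_{\lambda,\mu}$ are bounded in $X_\eta$ and holomorphic in $\mu$. So (5.2) and the bound on $\mu_1$ give

$$\|\psi-\Psi_{\lambda,0}\|_{X_\eta}\le CL^2e^{-\eta L}.$$

By (2.3) and (4.4), there is a constant $x_0$ such that $\Psi_{\lambda,0}\ge1$ on $[x_0,L-x_0]$. On $x\le x_0$, the ratio $\psi/\Psi$ tends uniformly to $1$ as $\lambda\searrow1$. Hence $\psi>0$ on $x\le L-\sqrt L$.

The negative part $h$ of $\psi_1$ is thus supported in $x\ge-\sqrt L$. It lies in $L^2$ by Proposition 3.1(i). By (4.3),

$$h\le\lambda(1+Ce^{-\eta L})Kh\le(1+CL^{-2})Kh.$$

To get $h=0$, it is enough to prove $\langle h,Kh\rangle\le(1-c_1/L)\|h\|_2^2$ for some $c_1>0$. Choose $R$ such that $K1\le1/2$ and $K^T1\le1/2$ on $x>R$.

If at least half of $\int h^2$ comes from $x>R$, then

$$\langle h,Kh\rangle\le\tfrac12\int h^2(K1+K^T1)\le\tfrac34\|h\|_2^2.$$

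Otherwise, half of $\int h^2$ comes from an interval of length $2\sqrt L$. The part of $h$ with frequencies $|\xi|\le\epsilon_1/\sqrt L$ has squared supremum at most $\epsilon_1\|h\|_2^2/\sqrt L$. For a small constant $\epsilon_1$, the other frequencies therefore carry at least a quarter of $\|h\|_2^2$. On them $1-\hat k\ge4c_1/L$ for some $c_1>0$. Since $\langle h,Kh\rangle\le\langle h,Ph\rangle$, the claim follows. $\Box$

### A.8. PROOF of PROPOSITION 6.1

We use twice the following standard fact. If $\theta>0$ and $W$ is integrable at $+\infty$, then every nonzero solution of $Y''+(\theta^2+W)Y=0$ is asymptotic to a nonzero sinusoid.

**Part (i).** We pass to position space, as in [GHR]. Let $h=\lambda Kh$ with $h\in B_\eta$. As in A.3, $h$ is bounded. By (1.3), $|h|\le Ce^{-3x/4}$. So on $\mathbb R^3$ the function $H(\mathbf p)=|\mathbf p|^{-5/2}h(\log|\mathbf p|)$ satisfies $H\in L^1$ and $|\mathbf p|H\in L^2$. Integration over angles shows that the equation for $h$ is

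$$|\mathbf p|^2H(\mathbf p)=\frac\lambda{16\pi}\int\frac{H(\mathbf q)\,d^3\mathbf q}{|\mathbf p-\mathbf q|\,(1+|\mathbf p-\mathbf q|)}.$$

The convolution kernel is in $L^2$. Hence the Fourier transform $\hat H$, a function of the radius $\rho$, solves $-\Delta\hat H=V\hat H$ with

$$V(\rho)=\frac\lambda{4\rho}\int_0^\infty\frac{\sin q\rho}{1+q}\,dq=\frac\lambda{4\rho^2}+O(\rho^{-4}).$$

So $Y(t)=e^{t/2}\hat H(e^t)$ solves $Y''+(\theta^2+O(e^{-2t}))Y=0$. Since $\nabla\hat H\in L^2$ and $\hat H$ vanishes at infinity, Hardy's inequality gives $Y\in L^2$. Hence $Y=0$ and $h=0$.

**Part (ii).** In $X_{2\eta}$, problem $(\lambda,\infty)$ is equivalent to $\psi''-\psi/4=-\lambda\phi/4$, that is,

$$u''+3u'+2u+\frac\lambda4\,\frac u{1+u^2}=0. \tag{7.7}$$

In terms of $S=e^xu$, it becomes

$$S(x)=\ell-\frac\lambda4\int_{-\infty}^x(1-e^{y-x})\,\frac{S(y)}{1+e^{-2y}S(y)^2}\,dy. \tag{7.8}$$

For $S$ near $1$, the last fraction has Lipschitz constant $O(e^{2y})$. So for $\ell=1$ there is a unique solution near $-\infty$, and it extends to the whole line by (7.7). By Gronwall's inequality, the linearized equation with $\ell=0$ has only the zero solution.

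The energy $\frac12u'^2+u^2+\frac\lambda8\log(1+u^2)$ has derivative $-3u'^2$. The only equilibrium of (7.7) is $0$, and it is linearly stable. So $u\to0$ exponentially at $+\infty$. Then $\Psi=e^{3x/2}u$ solves $\Psi''+(\theta^2+O(u^2))\Psi=0$. It is thus asymptotic to a nonzero sinusoid, and it belongs to $X_{2\eta}$.

If $\ell=0$, then (7.8) gives $|S|+|S'|\le Ce^x$, so $(u,u')$ is bounded as $x\to-\infty$. By the invariance principle it tends to the equilibrium as $x\to-\infty$. The energy is nonnegative and nonincreasing, so it vanishes identically, and $u=0$. $\Box$
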